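# Disordered Electrons in Tubes and Bars: Generalized Localization Lengths and the Multifractal Spectrum beyond the Parabola

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relation between the multifractal spectrum of the local density of states and generalized localization lengths has so far been assumed and tested numerically. We derive it, to all orders in $\epsilon$, for the Anderson transition in $d=2+\epsilon$ dimensions. It holds when the cross-section of the sample is a sphere. We then calculate the localization lengths for any cross-section, to all orders in the product of the moment index $q$ and the coupling. This gives a closed non-parabolic formula for the spectrum. It also shows that the proportionality conjectured for periodic bars fails, by an amount that we calculate. For the critical quantum Hall network with $N$ channels we obtain the localization lengths at $q=-N$ and $q=N+1$ exactly.

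---

At a localization-delocalization transition the local density of states (LDOS) $\rho$ is multifractal [1]. In a sample of size $L$ its moments scale as $\langle\rho^q\rangle\propto L^{-\Delta_q}$, where $\Delta_q=\tau(q)-d(q-1)$ has slope $\alpha_0-d$ at $q=0$. In a quasi-1D sample of width $L_T$ the moments depend exponentially on the distance $L_s$ from a lead, $\langle\rho^q\rangle\propto\exp(-2\lambda^{[q]}L_s)$. This defines the generalized inverse localization lengths $\lambda^{[q]}$. Dohmen, Freche and Janssen [2] proposed that at criticality

$$L_T\,\lambda^{[q]}=C\,\Delta_q . \tag{1}$$

For periodic 2D strips they obtained $C=\pi$ by assuming conformal invariance, and they checked this in quantum Hall systems (QHS). For periodic 3D bars they put forward Eq. (1) as an ansatz with an undetermined constant $C$.

The 2D relation has since been extended to other symmetry classes, to boundaries and to higher Lyapunov exponents, with good numerical agreement [3,4]. In this work invariance under the exponential map is an assumption, and its status is disputed. Conformal invariance together with a fusion hypothesis forces $\Delta_q$ to be a parabola [5–7], whereas Wegner's four-loop spectrum in $2+\epsilon$ dimensions is not one [8]. It has been concluded that conformal invariance is lost, or survives only in part [4,7]. Others defend both conformal invariance and the parabola for QHS [9]. To our knowledge, $\lambda^{[q]}$ has not been calculated beyond the parabolic order, and the 3D ansatz has not been decided.

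In this article we calculate both sides of Eq. (1). We show that the correct relation in $d=2+\epsilon$ is Eq. (5), for a spherical cross-section, and that it holds although the spectrum is not parabolic. We obtain that spectrum in closed form, Eq. (10). For periodic bars we determine $C$ and find that it depends on $q$, Eqs. (16) and (17). These results are derived in renormalized perturbation theory for the sigma model. A second approach, which needs no small parameter, gives the exact result (21) for the network model of QHS.

---

We use the sigma model with $n\to0$ bosonic replicas. The field $\phi$ takes values in $G/K=O(n,n)/O(n)\times O(n)$ in the orthogonal class ($\beta=1$). In the unitary class ($\beta=2$), to which QHS belong, $G/K=U(n,n)/U(n)\times U(n)$. On a space with metric $\gamma$ the action is

$$S=\frac1{2g_0}\int d^dr\,\sqrt\gamma\,\gamma^{\mu\nu}h_{ij}(\phi)\,\partial_\mu\phi^i\partial_\nu\phi^j . \tag{2}$$

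A lead fixes $\phi$ to the base point of $G/K$. In horospherical coordinates the target metric is

$$h_{ij}\,d\phi^id\phi^j=du^2+\sum_{p=1/2,\,1}e^{2pu}\,d\chi_p^2+dy^2+\dots, \tag{3}$$

where the omitted terms are at least cubic in $\chi$ and $y$. The coordinates $\chi_{1/2}$ and $\chi_1$ have

$$m_{1/2}=2\beta(n-1)\to-2\beta,\qquad m_1=\beta-1$$

components. The coordinates $y$ describe the same symmetric space with $n-1$ replicas.

We take two facts from Ref. [10]: $\rho^q$ is represented by $O_q=e^{qu}$, and $\langle O_q\rangle=\langle O_{1-q}\rangle$. Up to normalization, $O_q$ is the only function that is invariant under the isometries preserving $u$ and has weight $q$ under the isometry shifting $u$. It therefore renormalizes multiplicatively.

---

To derive the conformal relation we adapt a standard argument of field theory [11] and let the coupling depend on position. The action contains $\gamma$ and $g_0$ only through $\sqrt\gamma\,\gamma^{\mu\nu}/g_0$. It is thus unchanged by

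$$\gamma\to e^{2\sigma({\bf r})}\gamma,\qquad g_0\to e^{\epsilon\sigma({\bf r})}g_0 .$$

In dimensional regularization, all divergences are removed by local $G$-invariant counterterms of dimension two and by the renormalization of $O_q$ [11,12]. Three kinds of counterterm are possible.

- The action density itself makes $g_0({\bf r})=f(t({\bf r}))$ a function of the renormalized coupling $t$. We set the renormalization scale to one.
- Field-independent terms, such as the curvature or $(\nabla t)^2$, cancel from averages.
- Terms $\nabla^\mu t\;V_i(\phi)\,\partial_\mu\phi^i$ would need an invariant one-form $V$. There is none, because $K$ leaves no nonzero tangent vector of $G/K$ fixed.

The last observation also excludes a field-dependent counterterm on the lead.

The rescaling of $g_0$ is therefore equivalent to $\delta t=\sigma B(t)$, where $B=\epsilon f/f'$ is the beta function. Renormalized averages obey

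$$\Big[\delta_\sigma+\int\sigma B(t)\frac{\delta}{\delta t}\Big]\langle O_q({\bf r})\rangle=-\sigma({\bf r})\,\Delta_q(t)\,\langle O_q({\bf r})\rangle . \tag{4}$$

Here $\delta_\sigma$ varies the metric and $\Delta_q(t)$ is the anomalous dimension of $O_q$. The derivative with respect to $t$ is finite order by order, so the second term vanishes at the fixed point, where $B(t_*)=0$. A constant $\sigma$ then identifies $\Delta_q(t_*)$ with the multifractal exponent. A general $\sigma$ shows that $O_q$ has this weight under every local rescaling. The same holds for products of such operators, and for the generalized observables of Ref. [10].

Consider the unit ball with a lead on its surface. Its Möbius maps fix $\langle O_q({\bf r})\rangle\propto(1-r^2)^{-\Delta_q}$. The choice $e^\sigma=1/r$ turns the ball into a half-infinite tube whose cross-section is the unit sphere $S^{d-1}$ (cf. [13]), with $L_s=-\ln r$. Smoothing $\sigma$ near the origin merely caps the far end. Hence, to all orders in $\epsilon$,

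$$\langle\rho^q\rangle_{\rm tube}\propto(\sinh L_s)^{-\Delta_q},\qquad 2\lambda^{[q]}_{S}=\Delta_q . \tag{5}$$

For a circle, $L_T=2\pi$, this is Eq. (1) with $C=\pi$.

---

Next we calculate $\lambda^{[q]}$ directly. Let the cross-section $\Sigma$ be any closed manifold, with volume $A$ and Laplace eigenvalues $k^2$. We treat $g_0q$ as a quantity of order one, so that $O_q$ shifts the saddle point. Such saddles are known from anomalously localized states [14]. The expansion around them follows the large-charge method [15], and its quartic term has an analogue in the rotor spectrum of the $O(N)$ model [16].

Put the lead at $x=0$ and end the sample at $x=L_s$. We replace $O_q$ by $e^{q\bar u}$, where $\bar u$ is the average of $u$ over the end face. The two insertions transform identically under the isometries named above. They therefore select the same lowest state of the transfer operator and differ only in the prefactor. This state is non-degenerate at weak coupling, since $q$ fixes the wave function of the uniform mode and the other modes have a gap.

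The saddle point is

$$u=\mu x,\qquad \mu=g_0q/A,\qquad \chi=y=0 .$$

It contributes $-g_0q^2/2A$ to $2\lambda^{[q]}$. The Gaussian fluctuations of $u$ and $y$ do not depend on $q$. For each component of $\chi_p$ we introduce $\varphi=e^{pu}\chi_p$, which makes the invariant measure flat. A transverse mode then has the action

$$\frac1{2g_0}\int dx\,\big[(\varphi'-p\mu\varphi)^2+k^2\varphi^2\big].$$

Its fluctuation operator is $-\partial_x^2+\omega^2$, with $\omega^2=k^2+p^2\mu^2$ and boundary conditions $\varphi(0)=0$, $\varphi'(L_s)=p\mu\,\varphi(L_s)$. The Gel'fand–Yaglom formula gives

$$\det=\cosh\omega L_s-\frac{p\mu}{\omega}\sinh\omega L_s . \tag{6}$$

The mode contributes $(\ln\det)/2L_s$ to $2\lambda^{[q]}$. This tends to $\omega/2$ for $k\neq0$ and equals $-p\mu/2$ for $k=0$. Using $\sum_p p\,m_p=-1$ and subtracting the value at $q=0$, we obtain

$$2\lambda^{[q]}=\frac{g_0}{2A}\,q(1-q)+\frac12\sum_p m_p\sum_{k\ne0}\Big(\sqrt{k^2+p^2\mu^2}-|k|\Big)+O(g_0). \tag{7}$$

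The error estimate is at fixed $\mu$, where a diagram with $l$ loops around the saddle is of order $g_0^{\,l-1}$.

Equation (7) resums ordinary perturbation theory, each order of which is a polynomial in $q$. Because of the symmetry $q\to1-q$ and $\lambda^{[0]}=0$, each order is a polynomial in

$$c=q(1-q)$$

without constant term. The saddle-point value is exactly quadratic in $q$. By the loop counting above, the coefficient of $c^j$ with $j\ge2$ therefore starts at order $g_0^{2j}$, and Eq. (7) gives this leading term.

Let $\Omega=2\pi^{d/2}/\Gamma(d/2)$ be the area of the unit sphere, and define

$$t_0=\frac{g_0}{2\Omega},\qquad a=\frac{\Omega}{A},\qquad b_j=4^j(\beta-1)-2\beta,$$

$$\zeta_\Sigma(s)=\sum_{k\ne0}|k|^{-2s},\qquad Z_j=a^{2j-1}\zeta_\Sigma(j-\tfrac12).$$

Expanding the square root, and omitting terms $t_0^{\,l}c^j$ with $l>2j$, we have

$$\frac{2\lambda^{[q]}}{a}=t_0\,c+\frac12\sum_{j\ge1}\binom{1/2}{j}\,b_j\,Z_j\,(-t_0^2c)^j . \tag{8}$$

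In particular, $\lambda^{[q]}$ is parabolic through third order for every cross-section.

---

On the unit sphere $a=1$ and $k^2=l(l+\epsilon)$, with multiplicity $(2l+\epsilon)\Gamma(l+\epsilon)/[\,l!\,\Gamma(1+\epsilon)]$. To evaluate $Z_1$ we use

$$\frac{2l+\epsilon}{\sqrt{l(l+\epsilon)}}=2+O(\epsilon^2/l^2),\qquad \sum_{l\ge0}\frac{\Gamma(l+\epsilon)}{l!}=0\quad(\epsilon<0).$$

For $Z_2$, the logarithmic $\epsilon$-derivative of the $l$-th term at $\epsilon=0$ is $H_{l-1}-1/l$, where $H_l$ is the harmonic number. Euler's sum $\sum_l H_{l-1}/l^3=\zeta(4)/4$ then gives

$$Z_1^S=-\frac2\epsilon+O(\epsilon^2),\qquad Z_2^S=2\zeta(3)-\tfrac32\zeta(4)\,\epsilon+O(\epsilon^2). \tag{9}$$

For all $j\ge2$, $Z_j^S\to2\zeta(2j-1)$ as $\epsilon\to0$.

The pole in $Z_1^S$ is removed by $t_0=t-b_1t^2/2\epsilon+\dots$, which yields $B=\epsilon t+b_1t^2/2+\dots$. This agrees with the known beta functions [1]:

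- For $\beta=1$, $B=\epsilon t-t^2+O(t^5)$ and $t_*=\epsilon+O(\epsilon^4)$.
- For $\beta=2$, $B=\epsilon t-2t^3+O(t^5)$ and $t_*=(\epsilon/2)^{1/2}+O(\epsilon^{3/2})$.

Equations (5) and (7) now give the spectrum. At fixed $z=t_*^2\,q(q-1)$,

$$\Delta_q=t_*\,q(1-q)+(\beta-1)F(4z)-2\beta F(z)+O(t_*), \tag{10}$$

$$F(z)=\sum_{l\ge1}\Big(\sqrt{l^2+z}-l-\frac z{2l}\Big).$$

This covers $|q|\sim1/t_*$, where the perturbation series cannot be truncated. Expanding in $c$, with each coefficient taken to leading order in $\epsilon$, we find

$$\begin{aligned}
\beta=1:\quad&\Delta_q=\epsilon\,c+\tfrac14\zeta(3)\,\epsilon^4c^2+\tfrac18\zeta(5)\,\epsilon^6c^3+\dots,\\
\beta=2:\quad&\Delta_q=(\epsilon/2)^{1/2}c-\tfrac38\zeta(3)\,\epsilon^2c^2-\tfrac{15}{32}\zeta(5)\,\epsilon^3c^3+\dots
\end{aligned} \tag{11}$$

Both $c^2$ terms coincide with Wegner's four-loop results [1,8]. Those were obtained in flat space, whereas ours come from the tube. The agreement is thus an independent test of Eq. (5) on the very term that was taken as evidence against conformal invariance. The $c^3$ terms are of six-loop order, and Eq. (10) supplies the corresponding term at every even order.

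It follows that the additional fusion hypotheses of Ref. [7] cannot hold at these fixed points. They admit only integer-spaced dimensions in the product of two operators $O_q$. Pairs of $\chi_{1/2}$ excitations, however, carry the same weight $q$ as the lowest state and have the non-integer energies $2\sqrt{l^2+z}$.

The calculation also applies to 2D QHS at large conductivity, where $t=1/(2\pi\sigma_{xx})$ runs slowly. There $B=O(t^3)$, and $\partial\Delta_q/\partial t=O(t^{-2})$ for $|q|\sim1/t$. The second term of Eq. (4) is therefore only $O(t)$. To this accuracy $L_T\lambda^{[q]}/\pi$ equals the running exponent $\Delta_q(t)$, and both are given by Eq. (10) with $t$ in place of $t_*$.

---

We turn to periodic bars. At the fixed point $L_T\lambda^{[q]}$ does not depend on $L_T$, so we choose $L_T=2\pi$. With $D=d-1$ and $w=\gamma_E-\ln4\pi=-1.9538$, we have $A=(2\pi)^D$ and

$$\ln a=\tfrac12w\,\epsilon-\tfrac{\pi^2}{48}\epsilon^2+O(\epsilon^3).$$

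The torus is continued in $D$ in the usual way [17], through $\theta(v)=\sum_{m\in\mathbb Z}e^{-\pi m^2v}$:

$$\zeta_T(s)=\frac{\pi^s}{\Gamma(s)}\Big[\frac1{s-D/2}-\frac1s+\int_1^\infty\frac{dv}v\big(v^s+v^{D/2-s}\big)\big(\theta^D-1\big)\Big]. \tag{12}$$

At $D=1$ this equals $2\zeta(2s)$, which fixes the constant terms in

$$\zeta_T(\tfrac12)=-\frac2\epsilon+w+J_1\epsilon+\dots,\qquad \zeta_T(\tfrac32)=2\zeta(3)+(\pi+2\pi J_2)\,\epsilon+\dots$$

The $\epsilon$-derivatives of the integral in Eq. (12) are

$$J_j=\int_1^\infty\frac{dv}v\Big[\big(v^{j-1/2}+v^{1-j}\big)\,\theta\ln\theta+\tfrac12v^{1-j}(\theta-1)\ln v\Big]. \tag{13}$$

The bound $\theta-1<2.01\,e^{-\pi v}$ shows that $0<J_1,J_2<0.1$. Expansion in powers of $e^{-\pi v}$ gives $J_1\approx0.050$ and $J_2\approx0.052$.

Multiplying by $a^{2j-1}$ and comparing with Eq. (9), we find $Z_j^T-Z_j^S=\eta_j\epsilon+O(\epsilon^2)$, where

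$$\begin{aligned}
\eta_1&=\tfrac14w^2+\tfrac{\pi^2}{24}+J_1\approx1.415,\\
\eta_2&=3w\zeta(3)+\tfrac32\zeta(4)+\pi+2\pi J_2\approx-1.95 .
\end{aligned} \tag{14}$$

The crude bound on $J_2$ already implies $\eta_2\ne0$.

The terms omitted from Eq. (8) cannot compensate this difference. The same counterterms renormalize both geometries, and none of the field-dependent ones involves the curvature. Every renormalized coefficient is therefore regular at $\epsilon=0$, where torus and sphere are the same circle. The difference of any two corresponding coefficients thus carries a factor $\epsilon$. The cancellation of the pole and of the constant in $Z_1^T-Z_1^S$ is the first instance of this. To leading order in $\epsilon$, consequently,

$$\frac{2\lambda_T^{[q]}}a-\Delta_q=-\epsilon\Big[\tfrac14b_1\eta_1t_*^2+O(t_*^3)\Big]c-\epsilon\Big[\tfrac1{16}b_2\eta_2t_*^4+O(t_*^5)\Big]c^2+O(\epsilon\, t_*^6c^3). \tag{15}$$

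Now define $C(q)=L_T\lambda_T^{[q]}/\Delta_q$. We have $b_1=b_2=-2$ for $\beta=1$, and $b_1=0$, $b_2=12$ for $\beta=2$. We also have $\pi a=\frac12\Omega^{1/D}\,[1+\frac12w\epsilon^2+O(\epsilon^3)]$. The terms linear in $c$ give

$$C(0)=\tfrac12\,\Omega^{1/(d-1)}\times\begin{cases}1-0.27\,\epsilon^2+O(\epsilon^3),&\beta=1,\\ 1+O(\epsilon^2),&\beta=2,\end{cases} \tag{16}$$

where $-0.27$ stands for $(w+\eta_1)/2$. The terms quadratic in $c$ give, to leading order in $\epsilon$,

$$\frac{C(q)}{C(0)}-1=-\frac{b_2\eta_2}{16}\,\epsilon\,t_*^3\,q(1-q)=\begin{cases}-0.24\,\epsilon^4\,q(1-q),&\beta=1,\\ +0.52\,\epsilon^{5/2}\,q(1-q),&\beta=2.\end{cases} \tag{17}$$

Above two dimensions, then, no constant $C$ makes Eq. (1) true for periodic bars. The violation begins only at four-loop order, which makes it hard to see in simulations with $|q|\le1$.

The leading factor in Eq. (16) says that a bar behaves like a tube of the same cross-sectional area. In 3D this factor is $\sqrt\pi=1.77$. Published data for $\beta=1$, namely $\xi/L_T=0.576$ for the typical localization length [18] and $\alpha_0=4.043$ [19], correspond to $C(0)=1.66$. The 6% deviation has the sign of our $\epsilon^2$ correction, although setting $\epsilon=1$ is not controlled.

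---

Our second approach concerns the Chalker–Coddington network [20], whose links carry independent uniform phases. We begin with a known identity [5,21]. Open one link, and let $r_0$ be the amplitude for returning to it. If $\vartheta$ is the phase of this link, unitarity gives $\rho=(1-|r_0|^2)/|1-e^{i\vartheta}r_0|^2$. Averaging over $\vartheta$,

$$\langle\rho^q\rangle_\vartheta=(1-|r_0|^2)^q\,{}_2F_1(q,q;1;|r_0|^2). \tag{18}$$

By Euler's transformation this is invariant under $q\to1-q$. For $q<1/2$ the hypergeometric factor is bounded above and below. In that range the transmission $1-|r_0|^2$ from the link to the lead defines the same $\lambda^{[q]}$ as the LDOS does.

Take the critical network on a cylinder of $L_s$ layers. Each layer has $N$ nodes, so there are $N$ channels in each direction and $L_T=2N$. We attach a lead to one end. The other end is closed by a chaotic cavity, described by a Haar-distributed unitary matrix $W$.

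Let $\hat r$ and $\hat t$ be the reflection and transmission matrices of the cylinder at the closed end. We measure the LDOS there in a mode $v$, a uniformly random unit vector in $\mathbb C^N$:

$$\rho=v^\dagger R\,v,\qquad R=(1-\hat rW)^{-1}\,\hat t\,\hat t^\dagger\,\big[(1-\hat rW)^{-1}\big]^\dagger .$$

The Haar measure is invariant under a phase shift of the mode $v$, so Eq. (18) applies.

The moment $q=-N$ can be averaged exactly. Writing the Gaussian integral $\int d^{2N}\!\psi\;e^{-\psi^\dagger R\psi}=\pi^N/\det R$ in polar coordinates gives

$$\langle\rho^{-N}\rangle_v=\frac1{\det R}=\frac{|\det(1-\hat rW)|^2}{|\det\hat t\,|^2}. \tag{19}$$

By Schur orthogonality, the average of the numerator over $W$ is

$$\sum_{k=0}^N\binom Nk^{-1}{\rm tr}\,\wedge^k(\hat r\hat r^\dagger).$$

Since $\hat r$ is a contraction, this lies between $1$ and $N+1$. At every length, therefore,

$$\big\langle|\det\hat t\,|^{-2}\big\rangle\le\langle\rho^{-N}\rangle=\langle\rho^{N+1}\rangle\le(N+1)\,\big\langle|\det\hat t\,|^{-2}\big\rangle . \tag{20}$$

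Now $|\det\hat t\,|^{-1}$ is the modulus of the $N\times N$ minor of the transfer matrix on the links of one direction. The Cauchy–Binet formula expands this minor as a sum over choices of $N$ occupied links between each pair of successive layers. Different choices carry different monomials in the link phases. All cross terms therefore vanish in the averaged squared modulus.

What remains is a product of squared minors of the $2\times2$ transfer matrices of the nodes. At criticality these matrices have diagonal entries of modulus $\sqrt2$, off-diagonal entries of modulus $1$, and determinant of modulus $1$. The weight of a node is thus

- $1$ if both of its links are empty or both are occupied,
- $1$ if a single occupied link is exchanged for its neighbor,
- $2$ if a single occupied link stays in place.

This is the six-vertex model with weights $(1,1,2)$, the critical F model. Spin-1/2 models of this kind are familiar from replica treatments of the network [22]. Equation (20) identifies this one with a moment of the actual LDOS.

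Let $\Lambda_N$ be the largest eigenvalue of its two-layer transfer matrix with $N$ occupied links. That matrix is non-negative and irreducible and has a positive diagonal, so the Perron–Frobenius theorem gives, at every width,

$$\lambda^{[-N]}=\lambda^{[N+1]}=-\tfrac14\ln\Lambda_N . \tag{21}$$

For $N=1$ one has $\Lambda_1=9$. This reproduces the growth of the mean resistance of a random chain by the factor $2/T-1=3$ per scatterer of transmission $T=1/2$. For large $N$, Lieb's solution [23] gives the free energy per node as $2\ln[\Gamma(\frac14)/2\Gamma(\frac34)]$. Hence

$$\lim_{N\to\infty}\frac{L_T\,\lambda^{[-N]}}{\pi N^2}=-\frac2\pi\ln\frac{\Gamma(1/4)}{2\,\Gamma(3/4)}=-0.2493\ldots \tag{22}$$

Equation (1) with the conjectured parabola $\Delta_q=q(1-q)/4$ [9] would give $-1/4$. Since $q$ grows with the width here, Eq. (22) lies outside the scaling limit and does not test that conjecture.

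---

To conclude, we have replaced the assumed relation (1) by a derived one. First, at the $2+\epsilon$ fixed point the multifractal exponents equal the decay rates in a tube of unit spherical cross-section, to all orders in $\epsilon$. A non-parabolic spectrum is no obstacle to this. Second, the spectrum has the closed form (10), which contains the non-parabolic four-loop term and the highest power of $q$ at every even order beyond it. Third, for periodic bars the ratio $C$ is given by Eq. (16) at $q=0$ and is not constant, so the ansatz of Ref. [2] is only an approximation above two dimensions. Equation (21) adds exact generalized localization lengths at the quantum Hall transition itself.

The first three results hold within the $\epsilon$ expansion and do not establish the corresponding statements at $d=3$. A derivation of Eq. (1) at fixed $q$ for the strong-coupling quantum Hall fixed point also remains open.

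**References**

[1] F. Evers and A. D. Mirlin, Rev. Mod. Phys. **80**, 1355 (2008).

[2] A. Dohmen, P. Freche and M. Janssen, Phys. Rev. Lett. **76**, 4207 (1996); cond-mat/9601152.

[3] H. Obuse, A. R. Subramaniam, A. Furusaki, I. A. Gruzberg and A. W. W. Ludwig, Phys. Rev. B **82**, 035309 (2010).

[4] J. F. Karcher, I. A. Gruzberg and A. D. Mirlin, Phys. Rev. B **106**, 104202 (2022); S. S. Babkin, J. F. Karcher, I. S. Burmistrov and A. D. Mirlin, Phys. Rev. B **108**, 104205 (2023).

[5] R. Bondesan, D. Wieczorek and M. R. Zirnbauer, Nucl. Phys. B **918**, 52 (2017).

[6] J. F. Karcher, N. Charles, I. A. Gruzberg and A. D. Mirlin, Ann. Phys. **435**, 168584 (2021).

[7] J. Padayasi and I. A. Gruzberg, Phys. Rev. Lett. **131**, 266401 (2023); arXiv:2306.07340.

[8] F. Wegner, Nucl. Phys. B **280**, 193 and 210 (1987).

[9] M. R. Zirnbauer, Nucl. Phys. B **941**, 458 (2019); S. Mu, A. A. Saberi and M. R. Zirnbauer, arXiv:2606.21679.

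[10] I. A. Gruzberg, A. D. Mirlin and M. R. Zirnbauer, Phys. Rev. B **87**, 125144 (2013).

[11] H. Osborn, Nucl. Phys. B **294**, 595 (1987); J. Polchinski, Nucl. Phys. B **303**, 226 (1988).

[12] E. Brézin, J. Zinn-Justin and J. C. Le Guillou, Phys. Rev. D **14**, 2615 (1976); D. Friedan, Ann. Phys. **163**, 318 (1985).

[13] J. L. Cardy, J. Phys. A **18**, L757 (1985).

[14] B. A. Muzykantskii and D. E. Khmelnitskii, Phys. Rev. B **51**, 5480 (1995); V. I. Fal'ko and K. B. Efetov, Phys. Rev. B **52**, 17413 (1995).

[15] S. Hellerman, D. Orlando, S. Reffert and M. Watanabe, JHEP **12** (2015) 071; G. Badel, G. Cuomo, A. Monin and R. Rattazzi, JHEP **11** (2019) 110.

[16] F. Niedermayer and P. Weisz, JHEP **05** (2018) 070.

[17] E. Brézin and J. Zinn-Justin, Nucl. Phys. B **257**, 867 (1985).

[18] K. Slevin and T. Ohtsuki, Phys. Rev. Lett. **82**, 382 (1999).

[19] L. Ujfalusi and I. Varga, Phys. Rev. B **91**, 184206 (2015).

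[20] J. T. Chalker and P. D. Coddington, J. Phys. C **21**, 2665 (1988).

[21] A. D. Mirlin, Y. V. Fyodorov, A. Mildenberger and F. Evers, Phys. Rev. Lett. **97**, 046803 (2006).

[22] D.-H. Lee, Phys. Rev. B **50**, 10788 (1994); M. R. Zirnbauer, J. Math. Phys. **38**, 2007 (1997).

[23] E. H. Lieb, Phys. Rev. Lett. **18**, 1046 (1967); R. J. Baxter, *Exactly Solved Models in Statistical Mechanics* (Academic Press, London, 1982).
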